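\documentclass[reqno,12pt]{amsart}
\usepackage[top=1.3in,right=1.1in,left=1.1in,bottom=1.3in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}
\title[Einstein metrics with a prescribed para--CR boundary]{Para--$c$--projective compactifications of Einstein metrics with a prescribed boundary}
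\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski, Gover and Waterhouse proved that the neutral signature Einstein metric of a projective structure has a para--$c$--projective compactification. We replace the projective structure by an arbitrary real--analytic para--CR structure with one integrable Legendrian distribution. Every such structure bounds an almost para--K\"ahler Einstein metric with an integrable null distribution, and the compactification can be made smooth if and only if a certain tensor vanishes. In dimension four the boundary is an arbitrary second order ODE, and the tensor is a second derivative of the Tresse invariant. The equation $y''=(y')^4$ bounds no smoothly compactified Einstein metric at all.
\end{abstract}
\maketitle

\section{Introduction}
To compactify a metric is to attach a boundary at infinity to which some weaker structure extends. If this is the conformal structure, then the boundary is a conformal manifold. If it is the $c$--projective structure of a Hermitian metric \cite{CG}, then the boundary is an almost CR manifold. In both settings one wants to know which boundaries come from Einstein metrics. For conformal boundaries the local answer is due to Fefferman and Graham \cite{FG}, and for boundaries of K\"ahler--Einstein metrics to Fefferman and Graham \cite{Fef,Gra}. Solutions exist if logarithmic terms are allowed, and there is a local obstruction to smoothness.

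In neutral signature Dunajski, Gover and Waterhouse \cite{DGW} introduced para--$c$--projective compactifications, whose boundaries carry para--CR structures. Their main result \cite[Theorem 4.3]{DGW} compactifies the Einstein metric which was associated in \cite{DM,DW} to a projective structure on an $n$--manifold $N$. The boundary is the projectivised cotangent bundle of $N$. One of its two Legendrian distributions is vertical, and so integrable. Such boundaries depend on functions of $n$ variables, whereas a general para--CR structure with one integrable distribution depends on functions of $2n-1$ variables. If $n=2$, this is the difference between the ODEs $y''=F(x,y,y')$ which are cubic in $y'$ and all second order ODEs.

We shall extend the theorem of \cite{DGW} to this general class. Each real--analytic structure in the class bounds an Einstein metric which, like those of \cite{DM}, is almost para--K\"ahler and has an integrable null distribution. The compactifying connection is of class $C^{n-2}$ (Theorem \ref{thm_exist}). It can be made smooth if and only if a tensor $\cO$ on the boundary vanishes (Theorem \ref{thm_main}). The result of \cite{DGW} is a case in which our series terminates. We also study the obstruction when neither null distribution is integrable. For $n\geq 3$ it persists under a boundary condition on the Nijenhuis tensor. For $n=2$ we obtain a necessary condition without any such assumption, and deduce that not every ODE is the boundary of a smoothly compactified Einstein metric (Theorem \ref{thm_ode}).

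The expansion in \S\ref{sec3} follows the pattern of \cite{Fef,FG,Gra}, and its convergence is proved by the majorant method familiar from Fuchsian equations \cite{Kich}. When both Legendrian distributions are integrable, formal para--K\"ahler solutions could also be obtained by adapting \cite{Fef}; compare \cite{BH}. The closest work on non--integrable boundaries is that of Matsumoto \cite{Mat}. He constructs formal asymptotically complex hyperbolic Einstein metrics and an obstruction tensor for partially integrable CR structures, but these metrics come with no almost K\"ahler structure. Parallel null distributions were used to simplify the Fefferman--Graham equations in \cite{ALLN,HSSTZ}. The metrics of \cite{DM} were generalised in a different direction, to other parabolic geometries, in \cite{CM}.

Our results have limits. The existence theorem needs analyticity and gives a metric only near the boundary. Boundaries with two non--integrable distributions are not treated. For $n\geq3$ we do not know if the condition on the Nijenhuis tensor can be dropped, and for $n=2$ one exceptional family of ODEs is left undecided.

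In \S\ref{sec2} we give the definitions and a criterion for compactness. In \S\ref{sec3} we define $\cO$, construct the metrics and give examples. In \S\ref{sec4} we prove the necessary conditions and the main theorem, and then turn to second order ODEs.

\section{Compactifications of almost para--K\"ahler metrics}\label{sec2}
Let $M$ have dimension $2n\geq 4$. An almost para--K\"ahler structure consists of a metric $g$ and an endomorphism $J$ with $J^2=\mathrm{Id}$, such that $\Omega=g(J\cdot,\cdot)$ is a closed two--form. The $\pm1$ eigenbundles $L^\pm$ of $J$ are null, and we write $X=X_++X_-$. The Libermann connection $\nabla$ is the block diagonal part of the Levi--Civita connection $\nabla^g$ with respect to $L^+\oplus L^-$. For a function $T$ put
\begin{equation}\label{barnabla}
\ov\nabla_XY=\nabla_XY+T^{-1}\sum_\pm\big(X_\pm(T)\,Y_\pm+Y_\pm(T)\,X_\pm\big).
\end{equation}
Following \cite[Definition 3.1]{DGW}, a manifold with boundary $\ov M=M\cup B$ is a para--$c$--projective compactification if $\ov\nabla$ extends smoothly to $\ov M$, where $T$ is a defining function for $B$. Then $J$ extends as well, by parallel transport. The definition in \cite{DGW} allows $d\Omega$ to be non--zero on $\Lambda^3L^\pm$, which makes no difference if $n=2$.

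\begin{defi}
A para--CR structure on a $(2n-1)$--manifold $B$ is a pair $(V,H)$ of Legendrian sub-bundles whose direct sum is a contact distribution. A filling of $(B,V,H)$ is an almost para--K\"ahler Einstein manifold with a smooth para--$c$--projective compactification $\ov M=M\cup B$, such that $L^+\cap TB=V$ and $L^-\cap TB=H$.
\end{defi}

We always assume that $V$ is integrable, which is automatic for $n=2$. Then $B$ is locally an open subset of the bundle of rays $\PP_+(T^*N)$ over the leaf space $N$, with $V$ vertical and with the standard contact structure.

\subsection{The Ricci tensor}
Choose frames $D_i$ of $L^-$ and $E^i$ of $L^+$ with $g(E^i,D_j)=\delta^i_j$. Write $\nabla_i$ and $\nabla^i$ for the covariant derivatives along them. The components of the Nijenhuis tensor are
\[
R_{ijk}=g([D_i,D_j],D_k),\qquad \tR^{ijk}=g([E^i,E^j],E^k),
\]
and their cyclic sums vanish because $d\Omega=0$. Let $\rho$ be the curvature two--form of $\nabla$ on $\Lambda^nL^-$. The next lemma is the neutral signature form of standard almost K\"ahler identities \cite{AD}.

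\begin{lemma}\label{lem_ricci}
The Ricci tensor of $g$ and the form $\rho$ satisfy
\begin{gather*}
\Ric(D_i,D_j)=2\nabla^kR_{k(ij)},\qquad \Ric(E^i,E^j)=2\nabla_k\tR^{k(ij)},\qquad \rho(D_i,D_j)=-2\nabla^kR_{k[ij]},\\
\Ric(E^j,D_i)=-\rho(E^j,D_i)-2R_{ikm}\tR^{jmk}.
\end{gather*}
\end{lemma}
\begin{proof}
By the Koszul formula and $d\Omega=0$ we have $\nabla^g=\nabla+\cA$, where the only non--zero components of $\cA$ are $\cA_{D_i}D_j=-R_{jki}E^k$ and $\cA_{E^i}E^j=-\tR^{jki}D_k$. The torsion of $\nabla$ vanishes on $L^+\times L^-$, and is $-[X,Y]_\mp$ on $L^\pm\times L^\pm$. Hence $K(X,Y,Z,Z')=g(([\nabla^g_X,\nabla^g_Y]-\nabla^g_{[X,Y]})Z,Z')$ satisfies
\begin{align*}
K(E^k,D_i,D_j,D_l)&=-\nabla^kR_{jli},& K(D_i,D_k,E^j,E^l)&=R_{ikm}\tR^{jlm},\\
K(D_i,D_j,D_k,E^k)&=\rho(D_i,D_j),& K(E^j,D_i,D_k,E^k)&=\rho(E^j,D_i)-R_{kmi}\tR^{kmj}.
\end{align*}
The symmetries of $K$ give $\Ric(D_i,D_j)=2K(E^k,D_{(i},D_{j)},D_k)$ and $\rho(D_i,D_j)=-K(E^k,D_k,D_i,D_j)$. This proves the first and third formulae, and the second follows by exchanging $L^+$ with $L^-$. The Bianchi identity gives
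\[
\Ric(E^j,D_i)=-K(E^j,D_i,D_k,E^k)-2K(D_i,D_k,E^j,E^k).
\]
Finally $R_{kmi}\tR^{kmj}=2R_{ikm}(\tR^{jkm}-\tR^{jmk})$ by the cyclic identities.
\end{proof}

\subsection{Metrics on cotangent bundles}
Let $(x^i,\xi_i)$ be canonical coordinates on $T^*N$, and set $\p_i=\p/\p x^i$, $\p^i=\p/\p\xi_i$ and $\cE=\xi_i\p^i$. Take $\Omega=d\xi_i\wedge dx^i$. An almost para--K\"ahler structure with this symplectic form, and with $L^-$ transverse to the fibres, is given by two symmetric matrices $Q$ and $P$:
\begin{equation}\label{frames}
D_i=\p_i+Q_{ij}\p^j,\qquad E^i=\p^i+P^{ij}D_j.
\end{equation}
Computing the brackets, and using $\nabla_{D_j}E^i-\nabla_{E^i}D_j=[D_j,E^i]$, we find
\begin{align}
R_{ijk}&=D_iQ_{jk}-D_jQ_{ik},\nonumber\\
\tR^{ijk}&=E^iP^{jk}-E^jP^{ik}-P^{kl}(P^{jm}E^iQ_{lm}-P^{im}E^jQ_{lm}),\label{tildeR}\\
\nabla_{D_j}D_k&=\Gamma^i_{jk}D_i,\qquad\quad\ \Gamma^i_{jk}=\p^iQ_{jk}-P^{im}R_{jmk},\nonumber\\
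\nabla_{E^i}D_j&=-S^{il}_jD_l,\qquad\ \, S^{il}_j=D_jP^{il}+\Gamma^i_{jk}P^{kl}.\nonumber
\end{align}

We attach $\PP_+(T^*N)$ to $T^*N$ at radial infinity. Where $\xi_n>0$, the coordinates on the resulting manifold with boundary are $x^i$, $T=1/\xi_n$ and $z_A=\xi_A/\xi_n$ for $A<n$. We put $z_n=1$. We write $\phi=O_m$ if $T^m\phi$ is smooth up to $T=0$. Such a function has an expansion in terms homogeneous in $\xi$ of degrees $m,m-1,\dots$, and $\p^i$ lowers its order by one. From now on
\[
Q_{ij}=-\xi_i\xi_j+q_{ij},\qquad D_i=-\xi_i\cE+\Delta_i,\qquad \Delta_i=\p_i+q_{ij}\p^j,\qquad v_j=\p^kq_{kj}.
\]
If $q=O_1$, then $\Delta_i$ preserves orders, $C_{ij}:=(1-\cE)q_{ij}=O_0$, and
\[
R_{ijk}=\xi_iC_{jk}-\xi_jC_{ik}+\Delta_iq_{jk}-\Delta_jq_{ik}=O_1 .
\]

\begin{prop}\label{prop_comp}
Let $P=0$, and let $Tq$ be of class $C^r$ up to $T=0$, where $r\geq1$. Then $J$ extends in class $C^r$ and $\ov\nabla$ in class $C^{r-1}$. On the boundary $V$ is vertical, and $H$ is the projection of
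\begin{equation}\label{H}
\{X^i(\p_i+(q_0)_{ij}\p^j)\ :\ X^i\xi_i=0\},\qquad q_0=T^{-1}(Tq)|_{T=0}.
\end{equation}
\end{prop}
\begin{proof}
We have $\p^A=T\p_{z_A}$, $\p^n=-T(T\p_T+z_A\p_{z_A})$ and $-\xi_i\cE=z_i\p_T$. So $D_i,\p_T,\p_{z_A}$ is a $C^r$ frame adapted to $J$, and \eqref{H} follows. Since $D_i(T)/T=\xi_i-Tq_{in}$, the poles in \eqref{barnabla} cancel:
\[
\ov\nabla_{D_i}D_j=(\p^kq_{ij})D_k-Tq_{in}D_j-Tq_{jn}D_i .
\]
For $Y,Y'\in\{\p_T,\p_{z_A}\}$ we have $\ov\nabla_YD_j=0$ and $\ov\nabla_{D_j}Y=[D_j,Y]$. Also $\ov\nabla_YY'=0$, because along a fibre $\nabla$ is the flat connection of the chart $\xi$, and \eqref{barnabla} turns it into the flat connection of the projectively related chart $(T,z)$. All these coefficients are of class $C^{r-1}$.
\end{proof}

\section{Einstein metrics with a prescribed boundary}\label{sec3}
In this section $P=0$, so the metric has the Walker form \cite{Walker}
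\begin{equation}\label{walker}
g=2\,dx^i\,(d\xi_i-Q_{ij}dx^j).
\end{equation}
Here $\rho=d(\tau_jdx^j)$, where $\tau_j=\p^kQ_{kj}=-(n+1)\xi_j+v_j$. Put
\begin{gather*}
\Box=\p_k\p^k,\qquad \{q,q'\}_{ij}=q_{kl}\p^k\p^lq'_{ij}-\p^kq_{il}\,\p^lq'_{kj},\\
\cW(q)=\Box q+\{q,q\}-(\cE-1)(\cE+n-1)q.
\end{gather*}
Commuting $\p^k$ past $D_k$ and $D_i$, and then substituting for $Q$, gives
\begin{equation}\label{divR}
\begin{split}
\p^kR_{kij}&=D_k\p^kQ_{ij}+\tau_l\p^lQ_{ij}-D_i\tau_j-\p^kQ_{il}\,\p^lQ_{kj}\\
&=\cW_{ij}(q)+v_l\p^lq_{ij}-D_iv_j .
\end{split}
\end{equation}
By Lemma \ref{lem_ricci}, if $v=0$ then $\Ric-(n+1)g=2\cW_{ij}\,dx^i\otimes dx^j$. We shall therefore solve
\begin{equation}\label{system}
\cW(q)=0,\qquad v=0.
\end{equation}
These equations are compatible because of the identity
\begin{equation}\label{bianchi}
\p^i\cW_{ij}=\Box v_j+q_{kl}\p^k\p^lv_j-\p^kv_l\,\p^lq_{kj}-\cE(\cE+n)v_j .
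\end{equation}

We shall also use the translations
\begin{equation}\label{shift}
\xi'_j=\xi_j-b_j(x),\qquad Q'_{ij}=Q_{ij}-\p_{(i}b_{j)}.
\end{equation}
They preserve the metric \eqref{walker}, $\tau$, the condition $q=O_1$ and the distribution $H$, while $v'=v-(n+1)b$. As $D'_i=D_i+\p_{[i}b_{l]}\p^l$, the first line of \eqref{divR} shows that $\p^kR_{k(ij)}$ changes only by the symmetrisation of $-\p_{[i}b_{l]}\p^lv_j$.

\subsection{The obstruction tensor}
A Legendrian complement $H$ to $V$ is given by a symmetric bilinear form on the annihilator of $\xi$. Thus it has the form \eqref{H}, where $q_0$ is homogeneous of degree one and is determined up to adding $\xi_i\alpha_j+\xi_j\alpha_i$. The divergence of this term is $\beta_j=(n+1)\alpha_j+\xi_j\p^k\alpha_k$, and this relation is inverted by $(n+1)\alpha_j=\beta_j-\xi_j\p^k\beta_k/(2n)$. Hence $H$ has a unique divergence--free representative $q_0$.

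We look for $q=\sum_{m\geq0}q_m$ with $q_m$ of degree $1-m$. Then $\cW(q)=0$ reads
\begin{equation}\label{recursion}
(\cE-1)(\cE+n-1)q_m=\Box q_{m-1}+\sum_{a+b=m-1}\{q_a,q_b\}.
\end{equation}
On homogeneous $q_m$ the operator on the left is multiplication by $m(m-n)$. So $H$ determines $q_1,\dots,q_{n-1}$, and these are divergence--free by \eqref{bianchi}.

\begin{defi}
The obstruction tensor $\cO_{ij}$ of $(B,V,H)$ is the right hand side of \eqref{recursion} for $m=n$. It is symmetric and homogeneous of degree $1-n$.
\end{defi}

Under a change of the coordinates $x^i$, the matrix $Q$ transforms as a tensor plus a term linear in $\xi$. The covector $\tau$ acquires the gradient of the logarithm of the Jacobian. So if the Jacobian is $\pm1$, then \eqref{system} is preserved and $q_m$ is a tensor for $m\geq1$. For other changes we restore $v=0$ by a translation \eqref{shift}. Now $2\cO_{ij}dx^i\otimes dx^j$ is the leading term of $\Ric-(n+1)g$ for any $q=O_1$ which induces $H$ and has $v=0$ and $\cW(q)=O_{1-n}$. Therefore $\cO$ is a tensor.

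\subsection{Existence}
\begin{theo}\label{thm_exist}
Let $N$ be a real--analytic manifold of dimension $n\geq2$, and let $(V,H)$ be a real--analytic para--CR structure on an open set $B\subset\PP_+(T^*N)$, with $V$ vertical. On a one--sided neighbourhood of $B$ there is an almost para--K\"ahler metric with $\Ric=(n+1)g$ and $L^+$ integrable, such that $J$ extends to $B$ in class $C^{n-1}$ and induces $(V,H)$, and $\ov\nabla$ extends in class $C^{n-2}$.

If $\cO=0$, then the extensions can be made real--analytic, and $q_n$ can be any real--analytic symmetric divergence--free tensor of degree $1-n$.
\end{theo}
\begin{proof}
Choose a real--analytic Riemannian metric on $N$ \cite{Grauert}, and use only the charts in which its volume density is $|dx^1\cdots dx^n|$.

We first solve \eqref{recursion} for $m=n$. If $\cO=0$, any $q_n$ as in the statement will do. In general, let $r_{kij}$ be the part of degree $2-n$ of the tensor $R_{kij}$ of $q_0+\dots+q_{n-1}$. By \eqref{divR} we have $\p^kr_{kij}=\cO_{ij}$. The cyclic identity and the symmetry of $\cO$ then give $\p^lr_{kil}=0$. The tensor
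\[
\Sigma_{kilj}=\xi_lr_{kij}-\xi_jr_{kil}+\xi_kr_{lji}-\xi_ir_{ljk}
\]
is skew in each pair of indices and symmetric under their exchange. Since $\p^l(\xi_lr_{kij})=2r_{kij}$ and $\p^l(\xi_jr_{kil})=r_{kij}$, it satisfies $\p^k\p^l\Sigma_{kilj}=2\cO_{ij}$. Thus
\[
(q_n)_{ij}=-\frac1{2n}\p^k\p^l\big(\Sigma_{kilj}\log|\xi|\big)
\]
is a globally defined symmetric divergence--free tensor. It equals $-n^{-1}\cO_{ij}\log|\xi|$ plus a homogeneous term, so it solves \eqref{recursion}.

For the remaining terms write $q_m=T^{m-1}u_m(x,z,\ell)$, with $u_m$ polynomial in $\ell=\log T$. The operator in \eqref{recursion} becomes $(m+\p_\ell)(m-n+\p_\ell)$, which is invertible on polynomials for $m>n$. So $u_m$ is uniquely determined, and by induction it has degree at most $m/n$ in $\ell$. If $\cO=0$ it does not involve $\ell$. Given that the earlier terms are divergence--free, \eqref{bianchi} shows that $\cE(\cE+n)$ kills the divergence of $q_m$. This operator is injective in the relevant degree, so $q_m$ is divergence--free.

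To prove convergence, extend $u_0,\dots,u_n$ to a small complex polydisc in $(x,z)$ on which their coefficients are bounded. Let $\delta\leq1$ be the distance to its boundary in the maximum norm, and put
\[
\Big\|\sum_jf_j\ell^j\Big\|_k=\sum_j4^j\sup\delta^k|f_j| .
\]
Then $\|ff'\|_{k+k'}\leq\|f\|_k\|f'\|_{k'}$ and $\|f\|_{k+1}\leq\|f\|_k$. The Cauchy estimate on discs of radius $\delta/(k+1)$ gives Nagumo's inequality $\|\p f\|_{k+1}\leq e(k+1)\|f\|_k$, where $\p$ is any $\p_i$ or $\p_{z_A}$. On polynomials of degree at most $m/n$, with $m>n$, the operator $\p_\ell$ has norm at most $m/(4n)\leq(m-n)/2$. Hence the inverse of $(m+\p_\ell)(m-n+\p_\ell)$ has norm at most $8n/m^2$.

Each term on the right of \eqref{recursion} contains two operators of the form $\p_i$, $\p_{z_A}$ or $z_A\p_{z_A}+j+\p_\ell$, where $|j|\leq m$. For $k\leq2m$ each of these maps $\|\cdot\|_k$ to $\|\cdot\|_{k+1}$ with norm at most a constant times $m$. So the numbers $\beta_m=\|u_m\|_{2m}$ satisfy
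\[
\beta_m\leq c\Big(\beta_{m-1}+\sum_{a+b=m-1}\beta_a\beta_b\Big),\qquad m>n,
\]
with $c$ independent of $m$. They are dominated by the Taylor coefficients of the solution of $\beta=\sum_{m\leq n}\beta_m\lambda^m+c\lambda(\beta+\beta^2)$, which is holomorphic near $\lambda=0$ by the implicit function theorem. Therefore $\beta_m$ grows at most geometrically, and $Tq=\sum T^mu_m$ is a convergent power series in $T$ and $T^n\log T$ with analytic coefficients. In particular $Tq$ is of class $C^{n-1}$, and it is analytic if $\cO=0$.

The local sums solve \eqref{system}, and they agree on overlaps because the individual terms do. Proposition \ref{prop_comp} completes the proof.
\end{proof}

\subsection{Example: Projective structures}
Let $\Pi^k_{ij}$ be the Christoffel symbols of the connection in a projective class which preserves the chosen density, so that $\Pi^k_{kj}=0$. The induced para--CR structure has $(q_0)_{ij}=\Pi^k_{ij}\xi_k$. For $m=1$ the right hand side of \eqref{recursion} is the Ricci tensor $r_{ij}=\p_k\Pi^k_{ij}-\Pi^k_{il}\Pi^l_{kj}$, and at all later stages it vanishes. Thus $\cO=0$, and
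\[
Q_{ij}=-\xi_i\xi_j+\Pi^k_{ij}\xi_k-\frac{r_{ij}}{n-1}
\]
is an exact solution on the whole of $T^*N$, with no need for analyticity. Up to a constant factor this is the metric of \cite{DM,DW}, and Proposition \ref{prop_comp} gives the compactification of \cite[Theorem 4.3]{DGW}.

\subsection{Example: A linear family}
Let $n\geq3$, and let the only non--zero component of $q$ be $q_{11}=\phi$, where $\phi$ is independent of $\xi_1$. Then $v=0$ and $\{q,q\}=0$, so $\cO_{11}$ is a non--zero multiple of $\Box^n\phi_0$. For $\phi_0=(x^2\xi_2)^n\xi_n^{1-n}$ the obstruction does not vanish. On the other hand, if $\chi(\xi_2,\dots,\xi_n)$ is any smooth function which is homogeneous of degree one, then
\[
\phi=x^2\chi-\frac1{n-1}\frac{\p\chi}{\p\xi_2}
\]
gives a filling over the region $\xi_n>0$. Its boundary is induced by a projective structure on $N$ only if $\chi$ is linear.

\section{Boundaries of smooth compactifications}\label{sec4}
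We now start from a filling, and do not assume that $L^+$ is integrable. Everything in this section is local near a point of $B$, and smoothness is sufficient. Define the one--form $\theta$ by $\theta(X)=X_-(T)$. It restricts to a contact form on $B$. We shall use the condition
\begin{equation}\label{tangent}
dT([X,Y]_-)=O(T^2)\quad\mbox{for all sections $X,Y$ of $L^+$ which are tangent to $B$.}
\end{equation}
This says that, in the directions of $V$, the Nijenhuis tensor is tangential to one order more than is assumed in \cite{CG,DGW}. It holds if $L^+$ is integrable.

\subsection{A normal form}
\begin{lemma}\label{lem_asym}
A filling has non--zero scalar curvature. If it is scaled so that $\Ric=(n+1)g$, then the forms $\Psi=\Omega-d(\theta/T)$ and $\Phi=\rho+(n+1)\Omega$ are smooth on $\ov M$.
\end{lemma}
\begin{proof}
By \eqref{barnabla}, the curvature of $\ov\nabla$ on $\Lambda^nL^-$ is $\rho+(n+1)d(\theta/T)$, so this form is smooth. The expression $R_{ikm}\tR^{jmk}$ is the trace of $Z\mapsto[E^j,[D_i,Z]_+]_-$ on $L^-$. It depends only on $J$, and so defines a smooth tensor on $\ov M$. Call the restriction of a two--form to $L^+\times L^-$ its mixed part. If $\Ric=\lambda g$, then by Lemma \ref{lem_ricci} the mixed part of $\rho+\lambda\Omega$ is smooth. The mixed part of $d(\theta/T)$ has a double pole, so $\lambda\neq0$.

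After scaling, $\Psi$ has a smooth mixed part, and its other parts are those of $-d\theta/T$. So $\nu=T\Psi$ is smooth, and has no mixed part along $B$. From $d\Psi=0$ we get $dT\wedge\nu=0$ along $B$. As $dT$ is non--zero on both $L^+$ and $L^-$, this forces $\nu=0$ along $B$. Thus $\Psi$ is smooth, and hence so is $\Phi$.
\end{proof}

The next lemma does not use the Einstein equation. In the notation of \eqref{frames} put
\[
w^j=\xi_iP^{ij},\qquad s=\xi_jw^j,\qquad W=\xi_iE^i=\cE+w^jD_j .
\]

\begin{lemma}\label{lem_normal}
Let $(g,J)$ be almost para--K\"ahler. Suppose that $J$ is smooth on $\ov M$ and induces $(V,H)$, that $\Psi$ is smooth, and that either $n=2$ or \eqref{tangent} holds. Then $\ov M$ can be locally identified with the radial compactification of $T^*N$ so that $\Omega=d\xi_i\wedge dx^i$, $H$ is given by \eqref{H}, and
\[
q=O_1,\qquad P=O_{-2},\qquad w=O_{-2},\qquad s=O_{-2n-4}.
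\]
If $L^+$ is integrable, we can take $P=0$.
\end{lemma}
\begin{proof}
Choose coordinates $(x,z)$ on $B$ in which $\theta|_{TB}$ is a positive multiple of $z_idx^i$ and $V=\ker dx$. This may require the antipodal map of $\PP_+(T^*N)$, which does not affect the vanishing of $\cO$. Write $\Psi=d\eta$ with $\eta$ smooth. On $L^+$ we have $\Psi(X,Y)=dT([X,Y]_-)/T$, so $d\eta$ vanishes on $V$. By the Poincar\'e lemma along the leaves of $V$ we may assume that $\eta|_V=0$. Put $\sigma=\theta/T+\eta$ and $\omega=T\sigma$, so that $\Omega=d\sigma$ and $\omega$ is smooth.

Define $Y$ by $Y\hook\Omega=\sigma$. Then
\[
\Omega^n=T^{-n-1}\big(T(d\omega)^n-n\,dT\wedge\omega\wedge(d\omega)^{n-1}\big),\qquad Y\hook\Omega^n=nT^{-n}\omega\wedge(d\omega)^{n-1},
\]
and the form in brackets is a volume form near $B$. Hence $Y=TY'$, where $Y'$ is smooth, transverse to $B$, and spans the kernel of $d\omega$ on $\ker\omega$. On $L^+$ we have $\omega=T\eta$ and $d\omega=dT\wedge\eta$, and both vanish along $B$. So along $B$ the space $L^+$ is an $n$--dimensional isotropic subspace of $\ker\omega$, and must contain $Y'$.

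Extend $x,z$ to first integrals of $Y'$. Since $\sigma(Y)=0$ and $\mathcal L_Y\sigma=\sigma$, we get $\sigma=z_idx^i/T$ for a new defining function $T$. Put $\xi_i=z_i/T$. Along $B$ we have $L^+=\ker dx$, so the fields $D_i$ are smooth on $\ov M$. As $\sigma-\theta/T$ is smooth, $-TQ_{in}=D_i(T)/T=\xi_i+O_0$. Also $T(Q_{iA}-z_AQ_{in})=D_i(z_A)=O_0$. Thus $q=O_1$, and \eqref{H} holds. Next, $L^+$ is the graph of a smooth map from $\ker dx$ to $L^-$ which vanishes along $B$. Evaluating this map on the smooth frame $T^{-1}\p^A$, $T^{-1}\cE$ gives $P=O_{-2}$ and $w=O_{-2}$.

It remains to improve $s=\frac12g^{-1}(\sigma,\sigma)$, which so far is $O_{-1}$. Suppose that $s=O_m$, and let $h=O_m$. Replacing $\sigma$ by $\sigma+dh$ preserves $\eta|_V=0$, and replaces $s$ by
\[
(\xi_j+D_jh)(w^j+E^jh)=s+mh+O_{m-1}.
\]
We take $h=-s/m$ and repeat the construction finitely many times.

If $L^+$ is integrable, then $\Psi$ vanishes on its leaves, and we can choose $\eta|_{L^+}=0$ everywhere. Then $Y\in L^+$, so $L^+=\ker dx$ and $P=0$.
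\end{proof}

Terms containing $s$ will be absorbed into the error terms without comment. Note that $\Gamma^i_{jk}=-\delta^i_j\xi_k-\delta^i_k\xi_j+O_0$.

\begin{lemma}\label{lem_P}
If moreover $\Ric(E^i,E^j)=O_{-n-1}$, then $P=O_{-n-1}$.
\end{lemma}
\begin{proof}
Suppose that $P=O_m$, where $-n\leq m\leq-2$. As $w=O_{-2}$, formula \eqref{tildeR} gives $\tR^{ijk}=\p^iP^{jk}-\p^jP^{ik}+O_{m-2}$. Hence
\begin{equation}\label{U}
U^{ij}:=\xi_k\tR^{kij}=(m+1)P^{ij}-\p^iw^j+O_{m-1}.
\end{equation}
Expand
\[
\nabla_k\tR^{kij}=D_k\tR^{kij}+\Gamma^k_{kl}\tR^{lij}+\Gamma^i_{kl}\tR^{klj}+\Gamma^j_{kl}\tR^{kil}.
\]
Modulo $O_{m-1}$ the four terms are $-(m-1)U^{ij}$, $-(n+1)U^{ij}$, $0$ and $U^{ji}-2U^{ij}$. So by Lemma \ref{lem_ricci} we have $(m+n+1)U^{(ij)}=O_{m-1}$, and therefore
\[
(m+1)P^{ij}=\p^{(i}w^{j)}+O_{m-1}.
\]
Contracting with $\xi_i$ gives $(m+2)w^j=O_m$. Thus $w=O_m$, which for $m=-2$ is known already. It follows that $P=O_{m-1}$, and we conclude by induction.
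\end{proof}

\subsection{The obstruction in terms of the Ricci tensor}
Assume that $P=O_{-n-1}$, so that \eqref{U} holds with $m=-n-1$. Put $\cG=\Ric-(n+1)g$. Let $\varphi$ be the sum of $(n+1)\xi_idx^i$ and the connection form of $\nabla$ in the frame $D_1\wedge\dots\wedge D_n$, so that $d\varphi=\Phi$. From
\begin{equation}\label{S}
S^{il}_j=n\xi_jP^{il}-\delta^i_jw^l+O_{-n-1}
\end{equation}
we obtain
\begin{equation}\label{phi}
\begin{split}
\varphi_j&:=\varphi(D_j)=v_j-\zeta_j,\qquad\mbox{where}\quad\zeta_j=P^{km}R_{jkm}=O_{-n},\\
\varphi^i&:=\varphi(\p^i)=-S^{ij}_j-P^{ij}\Gamma^k_{jk}=2w^i+O_{-n-1}.
\end{split}
\end{equation}
In particular $\Phi(D_i,D_j)=O_0$. There are two expressions for the mixed components of $\Phi$. The first is $d\varphi$, and the second comes from Lemma \ref{lem_ricci}:
\begin{equation}\label{mixed}
\begin{split}
\Phi(\p^l,D_j)&=\p^l\varphi_j-D_j\varphi^l-(\p^lQ_{jk})\varphi^k\\
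&=-\cG(E^l,D_j)-2R_{jkm}\tR^{lmk}-P^{lk}\Phi(D_k,D_j).
\end{split}
\end{equation}
If $\cG(E^l,D_j)=O_{-n}$, this implies
\begin{equation}\label{gradphi}
\p^l\varphi_j=2(n-1)\xi_jw^l+O_{-n}.
\end{equation}

\begin{prop}\label{prop_obs}
In the normal form of Lemma \ref{lem_normal}, suppose that $P$ and $w$ are $O_{-n-1}$, that $\cG(E^l,D_j)=O_{-n}$, and that
\begin{gather*}
\cG(W,W)=\ve_1+O_{-n-2},\qquad \cG(W,D_j)=\ve_2\xi_j+O_{-n-1},\\
\cG(D_i,D_j)=\ve_3\xi_i\xi_j+O_{-n},
\end{gather*}
where $\ve_1,\ve_2,\ve_3$ are homogeneous of degree $-n-1$. Then
\[
\cO_{ij}=\tfrac12(\ve_1+2\ve_2+\ve_3)\,\xi_i\xi_j .
\]
\end{prop}
\begin{proof}
We use the three equations in turn. First we determine $\psi=\varphi(\cE)$. Regarding $\xi_k$ as a section of $(L^-)^*$, we have
\[
\nabla_j\xi_k=Q_{jk}-\Gamma^i_{jk}\xi_i=\xi_j\xi_k+C_{jk}+O_{-n}.
\]
By \eqref{phi} and the definition of $S$,
\[
\psi=-D_jw^j+P^{jk}\nabla_j\xi_k-w^j\Gamma^k_{jk}=-(\Delta_j+v_j)w^j+C_{jk}P^{jk}+O_{-n-2}.
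\]
Now let $Z^k=\xi_i\xi_j\tR^{kij}$. In the present situation $\tR^{ijk}=\p^iP^{jk}-\p^jP^{ik}+O_{-2n-2}$, so
\[
U^{ij}=-nP^{ij}+O_{-n-2},\qquad Z^k=-(\cE+1)w^k+O_{-n-2}=nw^k+O_{-n-2}.
\]
Since $\xi_kZ^k=0$, we have $\nabla_kZ^k=(\Delta_k+v_k)Z^k$. On the other hand, the Leibniz rule and the skew symmetry of $\tR^{kij}$ in $k,i$ give
\[
\nabla_kZ^k=\tfrac12\cG(W,W)-C_{kj}U^{kj}+O_{-n-2}.
\]
Comparing the two expressions, we find $\psi=-\ve_1/(2n)+O_{-n-2}$.

Next we determine $v$. Contracted with $\xi_l$, the first line of \eqref{mixed} becomes
\[
\cE\varphi_j-D_j\psi+\xi_j\psi+C_{jl}\varphi^l=\cE\varphi_j-n\xi_j\psi+O_{-n-1},
\]
and the second becomes $-\ve_2\xi_j+2n\zeta_j+O_{-n-1}$. Thus $\cE\varphi_j=2n\zeta_j-\ve\xi_j+O_{-n-1}$, where $\ve=\ve_1/2+\ve_2$. By \eqref{gradphi}, the part of $\varphi_j$ of degree zero is a function $a_j(x)$. Therefore
\begin{equation}\label{v}
v_j=a_j(x)-\zeta_j+\frac{\ve}{n}\,\xi_j+O_{-n-1}.
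\end{equation}

Finally, by \eqref{S},
\begin{align*}
\nabla^kR_{kij}&=E^kR_{kij}+S^{kl}_kR_{lij}+S^{kl}_iR_{klj}+S^{kl}_jR_{kil}\\
&=\p^kR_{kij}-n\zeta_i\xi_j+O_{-n}.
\end{align*}
Apply the translation \eqref{shift} with $b=a/(n+1)$. It changes $\p^kR_{k(ij)}$ by $O_{-n-1}$, and $v'=v-a=O_{-n}$. So \eqref{divR} and \eqref{v} give
\[
\p^kR_{k(ij)}=\cW_{ij}(q')+n\xi_{(i}\zeta_{j)}-\ve\xi_i\xi_j+O_{-n}.
\]
The terms with $\zeta$ cancel in $\cG(D_i,D_j)=2\nabla^kR_{k(ij)}$, and we are left with
\[
\cW_{ij}(q')=(\ve+\ve_3/2)\,\xi_i\xi_j+O_{-n}.
\]
The leading term of $q'$ is divergence--free and represents $H$, so it is $q_0$. As $\cW(q')=O_{1-n}$, the next terms are $q_1,\dots,q_{n-1}$. Hence the part of $\cW(q')$ of degree $1-n$ is $\cO$.
\end{proof}

\subsection{The main theorem}
\begin{theo}\label{thm_main}
Let $N$ be a real--analytic manifold of dimension $n\geq2$, and let $(V,H)$ be a real--analytic para--CR structure on an open set $B\subset\PP_+(T^*N)$, with $V$ vertical.
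\begin{enumerate}
\item There is a filling of $B$ with $L^+$ integrable if and only if $\cO=0$. The metric of any such filling is locally, up to scale, given by \eqref{walker} and \eqref{system}. Its Taylor series along $B$ is determined by $H$ and $q_n$.
\item If $n\geq3$, there is a filling of $B$ satisfying \eqref{tangent} if and only if $\cO=0$.
\end{enumerate}
In both parts $\cO=0$ remains necessary if the data are only smooth.
\end{theo}
\begin{proof}
If $\cO=0$, Theorem \ref{thm_exist} gives a filling with $L^+$ integrable, and this satisfies \eqref{tangent}.

Conversely, take a filling with $L^+$ integrable. By Lemmas \ref{lem_asym} and \ref{lem_normal} we may assume that $P=0$ and $q=O_1$. Then \eqref{mixed} reads $\p^lv_j=0$, so a translation \eqref{shift} makes $v=0$, and the Einstein equation becomes $\cW(q)=0$. The homogeneous terms of $q$ satisfy \eqref{recursion}. For $m=n$ this says that $\cO=0$, and for $m\neq0,n$ it determines $q_m$.

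Now let $n\geq3$, and take a filling satisfying \eqref{tangent}. By Lemmas \ref{lem_asym}--\ref{lem_P} we have $P=O_{-n-1}$, so $w=O_{-n}$. Contracting \eqref{gradphi} with $\xi_l$ gives $\cE\varphi_j=O_{1-n}$. As $n\neq2$, it follows that $\varphi_j$ has no term of degree $2-n$. So the left hand side of \eqref{gradphi} has no term of degree $1-n$, and hence $w=O_{-n-1}$. Proposition \ref{prop_obs}, with $\cG=0$, gives $\cO=0$.
\end{proof}

\subsection{Second order ODEs}
Let $n=2$, and write $(x^1,x^2)=(x,y)$ and $(\xi_1,\xi_2)=(-p,1)/T$. Then $V$ is spanned by $\p_p$, and $H$ by $\cX=\p_x+p\p_y+F\p_p$ for some function $F(x,y,p)$. So the para--CR structure is the point equivalence class of the ODE $y''=F(x,y,y')$. Its two basic relative invariants (see \cite{NS}) are $F_{pppp}$ and the Tresse invariant
\[
I=\cX^2F_{pp}-4\cX F_{yp}-F_p\cX F_{pp}+4F_pF_{yp}-3F_yF_{pp}+6F_{yy}.
\]

To compute $\cO$ we use a potential, as in Pleba\'nski's second heavenly equation \cite{Pleb}. For a function $\Theta$ put $\Theta^{ij}=\p^i\p^j\Theta$, and let $*\Theta$ be the divergence--free tensor with $q_{11}=\Theta^{22}$, $q_{12}=-\Theta^{12}$, $q_{22}=\Theta^{11}$. Then $\{*\Theta,*\Theta\}=*\det(\Theta^{ij})$. For $\Theta=\xi_2^d\,\phi(x,y,p)$ we have
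\begin{align*}
\Box\Theta&=\xi_2^{d-1}(d\,\phi_y-\phi_{px}-p\phi_{py}),\\
\det(\Theta^{ij})&=\xi_2^{2d-4}\big(d(d-1)\phi\phi_{pp}-(d-1)^2\phi_p^2\big).
\end{align*}
By \eqref{H}, $q_0=*(-\xi_2^3F/6)$. The recursion \eqref{recursion} gives $q_1=*(-\xi_2^2\kappa/6)$, where $\kappa=\cX F_p-3F_y-\frac23F_p^2$, and then
\[
\cO=*\Big(\frac{\xi_2}{6}\big(\cX\kappa_p-2\kappa_y-\tfrac23F_p\kappa_p+\tfrac13F_{pp}\kappa\big)\Big).
\]
Substituting for $\kappa$ shows that the inner bracket is $I$. Thus
\begin{equation}\label{tresse}
\cO_{ij}=\tfrac16T^3I_{pp}\,\xi_i\xi_j .
\end{equation}

Recall that a Jacobi multiplier of the ODE is a function $\mu$ with $\cX\mu+F_p\mu=0$. Equivalently, $\mu\,(dy-pdx)\wedge(dp-Fdx)$ is closed.

\begin{theo}\label{thm_ode}
Every real--analytic ODE with $I_{pp}=0$ has a filling. Conversely, if a smooth ODE has any filling, then locally
\begin{equation}\label{factor}
I_{pp}=f(x,y)\,\mu(x,y,p)
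\end{equation}
for some function $f$ and some Jacobi multiplier $\mu$. If also $R_{ijk}\tR^{ijk}=o(T^3)$, then $I_{pp}=0$.
\end{theo}
\begin{proof}
The first claim follows from Theorem \ref{thm_exist} and \eqref{tresse}. For the converse, Lemmas \ref{lem_asym}--\ref{lem_P} give a normal form with $P=O_{-3}$ and $w=O_{-2}$, possibly after changing the signs of $x$ and $y$. Proposition \ref{prop_obs} needs $w=O_{-3}$, which may fail. We shall restore it by taking $\rho$ as the symplectic form, at the cost of a small error in the Einstein equation.

\emph{Leading terms.} Put $a_k=R_{12k}=O_1$ and $b^k=\tR^{12k}=O_{-4}$. Define functions $f$ and $\mu$ on $B$ by $\Phi(D_1,D_2)=f+O_{-1}$ and $\Phi(E^1,E^2)=\mu T^3+O_{-4}$. By Lemma \ref{lem_ricci},
\[
-\tfrac12\Phi(D_i,D_j)=\nabla^kR_{kij}=\p^kR_{kij}+O_{-1},
\]
that is, $\p^ka_j=\frac12f\delta^k_j+O_{-1}$. Cross--differentiation shows that $f=f(x,y)$, and so $a_j=\frac12f\xi_j+O_0$. From \eqref{phi} and \eqref{tildeR}, without the Einstein equation, we get
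\begin{equation}\label{Phi12}
\Phi(E^1,E^2)=2(\p^1w^2-\p^2w^1)+O_{-4}=2\xi_kb^k+O_{-4}.
\end{equation}
In particular $R_{ijk}\tR^{ijk}=2a_kb^k=\frac12f\mu T^3+O_{-4}$.

Put $t=\sqrt T$, and let $O(t^k)$ mean $t^k$ times a smooth function of $(t,x,y,p)$. Consider the frame
\begin{equation}\label{eframe}
e_1=t(D_1+pD_2),\qquad e_2=t^2D_2,\qquad e^1=t^{-1}E^1,\qquad e^2=W,
\end{equation}
in which $g(e^a,e_b)=\delta^a_b$. By the above, in this frame $R$ and $\tR$ are $t^3f$ and $t^3\mu$ times universal constant tensors, up to $O(t^4)$. Lemma \ref{lem_ricci} then gives
\begin{equation}\label{Phiframe}
\begin{gathered}
\Phi(e_1,e_2)=t^3f+O(t^4),\qquad\Phi(e^1,e^2)=t^3\mu+O(t^4),\\
\Phi(e^a,e_b)=t^6f\mu\,c^a_b+O(t^7),
\end{gathered}
\end{equation}
with universal constants $c^a_b$. The fields $t^{-1}e_1$, $t^{-2}e_2$, $t^{-1}e^1$, $t^{-2}e^2$ form a smooth frame on $\ov M$. Along $B$ we have $t^{-1}e_1=\cX$, $t^{-1}e^1=-\p_p$, and $t^{-2}(e_2+e^2)=\p_y$ modulo $\p_p$. Hence
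\[
\Phi|_{TB}=f\,dx\wedge dy+\mu\,(dy-pdx)\wedge(dp-Fdx).
\]
As $\Phi$ is closed, $\mu$ is a Jacobi multiplier.

\emph{A modified structure.} Define $\Lambda$ by $g(\Lambda\cdot,\cdot)=\rho$. Then $\Lambda=-3J+\hat\Phi$, where $g(\hat\Phi\cdot,\cdot)=\Phi$. The endomorphism $\hat\Phi$ is smooth on $\ov M$ and vanishes along $B$, because $\Phi$ is smooth and the fields $E^i$ vanish there. The block off--diagonal part of $\hat\Phi$ anticommutes with $J$, and its square is $-\Phi(e_1,e_2)\Phi(e^1,e^2)\,\mathrm{Id}$. So by \eqref{Phiframe}, in the frame \eqref{eframe}, $\Lambda^2-9$ is $t^6f\mu$ times a universal constant matrix, up to $O(t^7)$. Let $|\Lambda|$ be the square root of $\Lambda^2$ which is close to $3\,\mathrm{Id}$, and put
\[
J_1=-\Lambda|\Lambda|^{-1},\qquad g_1=\tfrac13g(|\Lambda|\cdot,\cdot).
\]
This structure is almost para--K\"ahler, with $\Omega_1=-\rho/3=\Omega-\Phi/3$. Moreover $J_1$ is smooth and equals $J$ along $B$. So $(g_1,J_1)$ satisfies the hypotheses of Lemma \ref{lem_normal}, with the same boundary.

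We estimate its curvature. Let $\cV$ be the Lie algebra of vector fields spanned by $t\cX$, $t\p_p$, $t^2\p_y$ and $t\p_t$ over the smooth functions of $(t,x,y,p)$. Modulo $t\cV$,
\[
e_1=t\cX,\qquad e_2=\tfrac12t\p_t+t^2\p_y,\qquad e^1=-t\p_p,\qquad e^2=-\tfrac12t\p_t.
\]
Hence the structure functions of the frame are universal constants up to $O(t)$. Also, for a function $\chi$ on $B$, each frame vector maps $t^6\chi$ to a universal multiple of $t^6\chi$, up to $O(t^7)$. Now $g$ is Einstein, and $g_1-g=t^6f\mu\,h_0+O(t^7)$ for a universal constant matrix $h_0$. Therefore
\begin{equation}\label{G1}
\cG_1:=\Ric(g_1)-3g_1=t^6f\mu\,h_1+O(t^7),
\end{equation}
where $h_1$ is again a universal constant matrix.

A null frame adapted to $(g_1,J_1)$ is obtained from \eqref{eframe} by a matrix $\mathrm{Id}+\gamma+O(t^6)$, where $\gamma=O(t^3)$ is block off--diagonal. The off--diagonal part $\cA$ of the Levi--Civita connection is $O(t^3)$ as well. So the diagonal blocks of the connection matrix change by $O(t^6)$, and
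\begin{equation}\label{Phi1}
\Phi_1:=\rho_1+3\Omega_1=\rho_1-\rho=O(t^6).
\end{equation}

\emph{Conclusion.} Put $(g_1,J_1)$ in normal form, with the same coordinates on $B$. The new defining function is $T+O(T^2)$. The frame \eqref{eframe} is fixed modulo $t\cV$ by the following data along $B$: the values of $t^{-1}e_1$ and $t^{-1}e^1$, and the facts that $t^{-2}e_2\in L^-$ and $t^{-2}e^2\in L^+$ have $dT=1$ and $dT=-1$ respectively. So the new frame agrees with the old one modulo $t\cV$, and \eqref{G1} and \eqref{Phi1} hold in it.

From now on all symbols refer to the new structure. We have $E^i\in t\cV$, $W=e^2$ and $D_j-\xi_je_2\in t^{-1}\cV$. The components of $\cG_1$ and $\Phi_1$ in the frame \eqref{frames} have expansions in integer powers of $T$. Thus \eqref{G1} gives $\cG_1(E^i,E^j)=O_{-4}$, and $P=O_{-3}$ by Lemma \ref{lem_P}. By \eqref{Phi12} and \eqref{Phi1} we have $\p^iw^j-\p^jw^i=O_{-4}$. Contracting with $\xi_i$ gives $(\cE+1)w^j=O_{-3}$, so $w=O_{-3}$. The remaining hypotheses of Proposition \ref{prop_obs} follow from \eqref{G1}, with each of $\ve_1,\ve_2,\ve_3$ a universal multiple of $f\mu T^3$.

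Comparing with \eqref{tresse}, we find $I_{pp}=cf\mu$ for a universal constant $c$. Absorbing $c$ into $f$ gives \eqref{factor}. If $R_{ijk}\tR^{ijk}=o(T^3)$ for the original filling, then $f\mu=0$, and so $I_{pp}=0$.
\end{proof}

For $F=F(p)$ we have $I=F^2F_{pppp}$. Thus the equations $y''=(y')^{4/3}$ and $y''=(y')^{5/3}$ have fillings over $p>0$. Both of their basic invariants are non--zero, so they do not arise from the construction of \cite{DGW}. We claim no novelty for the condition $I_{pp}=0$ or its solutions; compare the Bach--flat Fefferman metrics of Nurowski and Sparling \cite{NS}.

For $y''=(y')^4$ we have $I_{pp}=1344\,p^6$. If \eqref{factor} held, then for $p\neq0$
\[
10p^3=\cX\log I_{pp}+F_p=\frac{f_x+pf_y}{f},
\]
which is impossible. So no open subset of this para--CR manifold has a filling, although by Theorem \ref{thm_exist} it bounds an Einstein metric of finite boundary regularity.

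What Theorem \ref{thm_ode} leaves open is whether an ODE satisfying \eqref{factor} with $I_{pp}\neq0$, such as $y''=(y')^{3/2}$, can have a filling. Neither $L^+$ nor $L^-$ would be integrable in such a filling.

\end{document}
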